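\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\KK{\mathbb{K}}

\numberwithin{equation}{section}

\newcommand{\val}{\mathop{\rm val}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\title{An elementary primal-dual algorithm for\\ fractional subspace packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
In this paper, we give a short proof of Hirai's theorem (2026) that the fractional hitting subspace problem over any field admits an additive FPTAS.
The original proof relies on convex optimization on a Euclidean building.
Ours maintains a chain of subspaces under two operations, insertion and shift, and analyzes them by two counting arguments.
Its only tools are the formula $\dim (U+V) + \dim (U \cap V) = \dim U + \dim V$ and Gaussian elimination.
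For $m$ subspaces of an $n$-dimensional space, the time bound improves from $O(n^5m^3\epsilon^{-2})$ to $O(n^5 m \min(n,m) \epsilon^{-2})$,
and the algorithm also returns a fractional subspace packing that certifies the accuracy.
\end{abstract}

\noindent
MSC-classifications: 90C34, 90C27, 68W25

\section{Introduction}
Replacing sets by vector subspaces, and cardinality by dimension, turns the LP relaxations of {\em set packing} and {\em hitting set} into a pair of semi-infinite LPs.
Fix a field $\KK$, and write ${\cal S}(\KK^n)$ for the family of all subspaces of $\KK^n$.
The input consists of nonzero subspaces $S_1,S_2,\ldots,S_m \in {\cal S}(\KK^n)$, each specified by a basis.
\begin{description}
\item[Fractional subspace packing problem:]
\begin{eqnarray}
\mbox{Max.} && \sum_{k=1}^m x_k \nonumber \\
\mbox{s.t.} && \sum_{k=1}^m x_k \dim (S_k \cap Y) \leq \dim Y \quad (Y \in {\cal S}(\KK^n)), \nonumber\\
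&& x \in \RR^m_{\geq 0}. \label{eqn:packing}
\end{eqnarray}
\item[Fractional hitting subspace problem:]
\begin{eqnarray}
\mbox{Min.} && \val (\lambda) := \sum_{Y} \lambda(Y) \dim Y \nonumber\\
\mbox{s.t.} && \sum_{Y} \lambda(Y) \dim (S_k \cap Y) \geq 1 \quad (k =1,2,\ldots,m), \nonumber\\
&& \lambda: {\cal S}(\KK^n) \to \RR_{\geq 0} \mbox{ with finite support}. \label{eqn:hitting}
\end{eqnarray}
\end{description}
Their feasible solutions are called {\em fractional subspace packings} and {\em fractional hitting subspaces}, respectively.
Let $\tau^*$ be the optimal value of (\ref{eqn:hitting}).

LP~(\ref{eqn:packing}) goes back to Vande Vate's work~\cite{VandeVate92} on matroid parity, which corresponds to $\dim S_k = 2$.
This case is solved in polynomial time by the algorithm of Chang, Llewellyn, and Vande Vate~\cite{CLV01}, and by the randomized algorithm of Oki and Soma~\cite{OkiSoma}.
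Subspaces of higher dimension are of interest because Brascamp-Lieb polytopes~\cite{BCCT08} occur as faces of the feasible region of (\ref{eqn:packing}); see \cite{FSG,Hirai2026}.

The general case was recently treated by Hirai~\cite{Hirai2026}, whose model of computation we adopt:
\begin{description}
\item[(A)] An element of $\KK$ occupies one memory cell, and a field operation or an equality test costs unit time.
\end{description}
His main result \cite[Theorem 1.1]{Hirai2026} states that a fractional hitting subspace $\lambda$ with $\val(\lambda) \leq \tau^* + \epsilon$ can be found in $O(n^5m^3\epsilon^{-2})$ time.
Our purpose is to prove it by elementary means, in the following stronger form.
\begin{Thm}\label{thm:main}
Given $\epsilon > 0$, a deterministic algorithm finds in $O(n^5 m \min(n,m) \epsilon^{-2})$ time
a fractional hitting subspace $\lambda$ and a fractional subspace packing $x$ such that
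\begin{equation}\label{eqn:main}
\val(\lambda) \leq \sum_{k=1}^m x_k + \epsilon \leq \tau^* + \epsilon.
\end{equation}
\end{Thm}
If $\epsilon \geq n$, then the unit mass on $\KK^n$ and $x = {\bf 0}$ satisfy (\ref{eqn:main}), and there is nothing to compute.
We therefore assume $\epsilon < n$ throughout.
As in \cite{Hirai2026}, the time bound refers to model (A). For $\KK = \QQ$ we make no claim on the bit-length of field elements.

The proof in \cite{Hirai2026} follows the approach of Hamada and Hirai~\cite{HamadaHirai} to the noncommutative rank.
It shows that some optimal $\lambda$ is supported on a flag, and regards weighted flags as points of a Euclidean building, which is a CAT(0) space.
The constraints are then moved into the objective as penalty terms made of Busemann functions.
After subgradients and projections are determined, the convergence theorem of Goodwin et al.~\cite{GLLN} for the incremental Busemann subgradient method applies.
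A final procedure restores feasibility.

We keep the two moves of Hirai's algorithm, with a constant step size, and his implementation of them by Gaussian elimination.
What we change is the order of the moves and the analysis.
Our iterate is a chain of $N$ subspaces, each of weight $1/N$.
While the constraint of some $S_k$ is violated, we insert $S_k$ into the chain.
When all constraints hold, we delete the largest member.
A first count shows that the numbers of insertions, suitably scaled, form a fractional subspace packing.
A second count shows that one of the feasible chains has almost the same value as this packing.
We never compare an iterate with an optimal solution.
Consequently we need no metric on chains, no convergence theorem, and no structural result on optimal solutions.
Penalties and the final repair also disappear.

The ingredients have well-known precedents.
Switching between constraint steps and objective steps is due to Polyak~\cite{Polyak67}.
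Reading off a solution of the dual problem from the steps taken is familiar from subgradient methods (see e.g., \cite{Nesterov24}) and from the packing algorithms of Young~\cite{Young95} and Garg and K\"onemann~\cite{GK07}.
Our second count is a quadratic potential argument of the kind used for queues~\cite{Neely10}.
Insertion is repeated uncrossing, as used for lattice polyhedra~\cite{GH82}.
It is also a special case of the addition of filtrations on a modular lattice, and Lemma~\ref{lem:insertion} has counterparts in that theory; see Cornut~\cite{Cornut18}.
No result of these works is used in our proofs.

The paper proceeds as follows.
Section~\ref{sec:preliminaries} introduces the two operations on chains.
Section~\ref{sec:algorithm} presents the algorithm and completes the proof of Theorem~\ref{thm:main}.
The supplementary Section~\ref{sec:weighted} extends the argument to the weighted and capacitated problem that is used for the applications in \cite{Hirai2026}.

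\section{Preliminaries}\label{sec:preliminaries}
We write $[n]$ for $\{1,2,\ldots,n\}$, ${\bf 1}_J$ for the $0,1$-vector with support $J$, and $\langle \cdots \rangle$ for the linear span.

\subsection{Chains of subspaces}
Fix a positive integer $N$. By a {\em chain} we mean a sequence ${\cal X} = (X_1,X_2,\ldots,X_N)$ of subspaces, not necessarily distinct, with
\[
X_0 := \KK^n \supseteq X_1 \supseteq X_2 \supseteq \cdots \supseteq X_N.
\]
The two quantities that we will count are
\begin{equation}
h_{\cal X}(Y) := \sum_{j=1}^N \dim (X_j \cap Y) \quad (Y \in {\cal S}(\KK^n)), \qquad
\Phi({\cal X}) := \sum_{j=1}^N (j-1) \dim X_j.
\end{equation}

The {\em shift} of ${\cal X}$ is the chain ${\cal X}^- := (X_2,\ldots,X_N,\{{\bf 0}\})$.
Shifting lowers $h_{\cal X}(Y)$ by $\dim (X_1 \cap Y)$, and lowers $\Phi({\cal X})$ by $\sum_{j=2}^N \dim X_j = h_{\cal X}(\KK^n) - \dim X_1$. Hence
\begin{eqnarray}
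h_{{\cal X}^-}(Y) &\geq& h_{\cal X}(Y) - \dim Y, \label{eqn:shift_h}\\
\Phi({\cal X}^-) &\leq& \Phi({\cal X}) - h_{\cal X}(\KK^n) + n. \label{eqn:shift_Phi}
\end{eqnarray}

The {\em insertion} of a subspace $S$ into ${\cal X}$ produces ${\cal X}^S = (X^S_1,\ldots,X^S_N)$, where
\begin{equation}\label{eqn:insertion}
X^S_j := X_j + (S \cap X_{j-1}) \quad (j \in [N]).
\end{equation}
This is again a chain, because $X_j \subseteq X_j^S \subseteq X_{j-1}$.

\begin{Lem}\label{lem:insertion}
Suppose that $h_{\cal X}(S) < N$. Then:
\begin{itemize}
\item[(1)] $h_{{\cal X}^S}(Y) \geq h_{\cal X}(Y) + \dim (S \cap Y)$ for every $Y \in {\cal S}(\KK^n)$.
\item[(2)] $\Phi({\cal X}^S) = \Phi({\cal X}) + h_{\cal X}(S)$.
\end{itemize}
\end{Lem}
\begin{proof}
Since $N \dim (S \cap X_N) \leq h_{\cal X}(S) < N$, we have $S \cap X_N = \{{\bf 0}\}$.
Put $d_j := \dim (S \cap X_j \cap Y)$, so that $d_0 = \dim (S \cap Y)$ and $d_N = 0$.
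The space $X_j^S \cap Y$ contains both $X_j \cap Y$ and $S \cap X_{j-1} \cap Y$, and these two meet in $S \cap X_j \cap Y$.
The dimension formula gives
\begin{equation}\label{eqn:key}
\dim (X_j^S \cap Y) - \dim (X_j \cap Y) \geq d_{j-1} - d_j \quad (j \in [N]).
\end{equation}
Summing over $j$ proves (1).
For $Y = \KK^n$, the two subspaces span $X_j^S$, and so (\ref{eqn:key}) is an equality. With this $Y$,
\[
\Phi({\cal X}^S) - \Phi({\cal X}) = \sum_{j=1}^N (j-1)(d_{j-1} - d_j) = \sum_{j=1}^{N} d_j - N d_N = h_{\cal X}(S). \qedhere
\]
\end{proof}

\subsection{Linear algebra}
We say that a basis $v_1,\ldots,v_n$ of $\KK^n$ and integers $N \geq p_1 \geq \cdots \geq p_n \geq 0$ {\em represent} ${\cal X}$ if
\begin{equation}
X_j = \langle v_i \mid p_i \geq j \rangle \quad (j = 0,1,\ldots,N).
\end{equation}
In this representation the cost of our operations does not depend on $N$.
The elimination step below is the same as in \cite[Lemma 2.3]{Hirai2026}.
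\begin{Lem}\label{lem:cost}
Given a representation of ${\cal X}$ and a basis of $S$, we can compute in $O(n^3)$ time the number $h_{\cal X}(S)$, a representation of ${\cal X}^-$, and, if $h_{\cal X}(S) < N$, a representation of ${\cal X}^S$.
\end{Lem}
\begin{proof}
For ${\cal X}^-$, replace each $p_i$ by $\max (p_i - 1,0)$.

Next, express the basis of $S$ in the coordinates given by $v_1,\ldots,v_n$, and bring it to echelon form.
In $O(n^3)$ time, this yields a set $J \subseteq [n]$ and a basis $s_i$ $(i \in J)$ of $S$ with $s_i \in v_i + \langle v_1,\ldots,v_{i-1}\rangle$.
Replace $v_i$ by $s_i$ for all $i \in J$.
This triangular change preserves every $\langle v_1,\ldots,v_i \rangle$, and hence every $X_j$.
Now $S \cap X_j = \langle v_i \mid i \in J,\ p_i \geq j\rangle$, and therefore $h_{\cal X}(S) = \sum_{i \in J} p_i$.
By (\ref{eqn:insertion}), we have $X_j^S = \langle v_i \mid p'_i \geq j \rangle$ for $p' := p + {\bf 1}_J$.
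If $h_{\cal X}(S) < N$, then all $p'_i \leq N$, and sorting the pairs $(v_i,p_i')$ gives a representation of ${\cal X}^S$.
\end{proof}

\section{Formulation and algorithm}\label{sec:algorithm}
\subsection{Formulation}
If $x$ and $\lambda$ are feasible in (\ref{eqn:packing}) and (\ref{eqn:hitting}), then weak duality holds:
\begin{equation}\label{eqn:weak}
\sum_{k=1}^m x_k \leq \sum_{Y} \lambda(Y) \sum_{k=1}^m x_k \dim (S_k \cap Y) \leq \val(\lambda).
\end{equation}
In particular, $\sum_k x_k \leq \tau^*$.
The constraint of (\ref{eqn:packing}) for $Y = \KK^n$ implies $\sum_k x_k \leq n$, and the one for $Y = S_k$ implies $x_k \leq 1$. Thus
\begin{equation}\label{eqn:size}
\sum_{k=1}^m x_k \leq \min (n,m).
\end{equation}

For a chain ${\cal X}$, define $\lambda_{\cal X}(Y) := |\{ j \in [N] \mid X_j = Y \}|/N$. Then
\begin{equation}\label{eqn:chain_solution}
\val(\lambda_{\cal X}) = \frac{h_{\cal X}(\KK^n)}{N}, \qquad
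\mbox{$\lambda_{\cal X}$ is feasible} \ \Longleftrightarrow\ h_{\cal X}(S_k) \geq N \ \ (k \in [m]).
\end{equation}
In terms of a representation, $\lambda_{\cal X}$ puts weight $(p_i - p_{i+1})/N$ on $\langle v_1,\ldots,v_i\rangle$ for $i = 0,1,\ldots,n$, where $p_0 := N$ and $p_{n+1} := 0$.

\subsection{Algorithm}
In the following, $a_k$ counts the insertions of $S_k$.
\begin{description}
\item[Insert-and-shift algorithm:]
\item[0:] ${\cal X} \leftarrow (\{{\bf 0}\},\ldots,\{{\bf 0}\})$ and $a_k \leftarrow 0$ $(k \in [m])$.
\item[1:] Repeat $N^2$ times:
\begin{description}
\item[1-1:] While some $k$ has $h_{\cal X}(S_k) < N$, let ${\cal X} \leftarrow {\cal X}^{S_k}$ and $a_k \leftarrow a_k + 1$.
\item[1-2:] Record $\lambda_{\cal X}$, and then let ${\cal X} \leftarrow {\cal X}^-$.
\end{description}
\item[2:] Output a recorded solution $\lambda$ of smallest value, and $x := a/(N^2+N)$.
\end{description}
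Every recorded solution is feasible by (\ref{eqn:chain_solution}), and Lemma~\ref{lem:insertion} applies to every insertion.
We first count $h_{\cal X}(Y)$.

\begin{Lem}\label{lem:packing}
At every moment, $a/(N^2+N)$ is a fractional subspace packing.
In particular, the algorithm stops after at most $(N^2+N)\min(n,m)$ insertions.
\end{Lem}
\begin{proof}
Fix a subspace $Y$. Initially $h_{\cal X}(Y) = 0$, and there are at most $N^2$ shifts.
By Lemma~\ref{lem:insertion}~(1) and (\ref{eqn:shift_h}), the current chain satisfies
\[
\sum_{k=1}^m a_k \dim (S_k \cap Y) - N^2 \dim Y \leq h_{\cal X}(Y) \leq N \dim Y.
\]
This is the constraint of (\ref{eqn:packing}) for $Y$. The bound on $\sum_k a_k$ follows from (\ref{eqn:size}).
\end{proof}

We next count $\Phi({\cal X})$.
\begin{Lem}\label{lem:gap}
The output satisfies $\val(\lambda) \leq \sum_{k=1}^m x_k + 2n/N$.
\end{Lem}
\begin{proof}
Initially $\Phi({\cal X}) = 0$.
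By Lemma~\ref{lem:insertion}~(2), an insertion raises $\Phi$ by less than $N$.
A shift is applied only to a recorded chain, for which $h_{\cal X}(\KK^n) \geq N \val(\lambda)$.
By (\ref{eqn:shift_Phi}), it lowers $\Phi$ by at least $N \val(\lambda) - n$.
Since $\Phi \geq 0$ at the end,
\[
N^2 (N \val(\lambda) - n) \leq N \sum_{k=1}^m a_k = (N^3 + N^2) \sum_{k=1}^m x_k.
\]
Divide by $N^3$ and use $\sum_k x_k \leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm with $N := \lceil 2n/\epsilon \rceil = O(n/\epsilon)$, representing the initial chain by the standard basis and $p = {\bf 0}$.
Lemmas~\ref{lem:packing} and \ref{lem:gap}, together with (\ref{eqn:weak}), give (\ref{eqn:main}).
There are $O(N^2 \min(n,m))$ insertions and shifts.
By Lemma~\ref{lem:cost}, each takes $O(mn^3)$ time, including the evaluation of $h_{\cal X}(S_1),\ldots,h_{\cal X}(S_m)$ that precedes it.
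The total is $O(n^5 m \min(n,m)\epsilon^{-2})$.
\end{proof}
Note that, apart from elements of $\KK$, the algorithm handles only integers of $O(\log (nmN))$ bits.

\section{Extension to weights and capacities}\label{sec:weighted}
The applications in \cite{Hirai2026}, to fractional linear matroid parity and to Brascamp-Lieb polytopes, use the following variant with weights $c$ and capacities $u$:
\begin{equation}\label{eqn:packing_cu}
\mbox{Max.} \quad c^{\top} x \quad \mbox{s.t.} \quad \mbox{$x$ is feasible in (\ref{eqn:packing})},\ x \leq u.
\end{equation}
Its dual, over finitely supported $\lambda \geq 0$ and $y \in \RR^m_{\geq 0}$, is
\begin{equation}\label{eqn:hitting_cu}
\mbox{Min.} \quad \val(\lambda) + u^{\top} y \quad \mbox{s.t.} \quad \sum_Y \lambda(Y) \dim (S_k \cap Y) + y_k \geq c_k \quad (k \in [m]).
\end{equation}
The same two counts handle this pair.
\begin{Thm}\label{thm:cu}
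Given $c,u \in ([0,1] \cap \QQ)^m$ and $\epsilon > 0$, we can find feasible solutions of (\ref{eqn:packing_cu}) and (\ref{eqn:hitting_cu}) with
$\val(\lambda) + u^{\top}y \leq c^{\top}x + \epsilon$
by $O(n^5m^3\epsilon^{-2})$ arithmetic operations in $\KK$ and $\QQ$.
\end{Thm}
For nonnegative integer weights with maximum $c_{\rm max} > 0$, divide $c$ and $\epsilon$ by $c_{\rm max}$.
This recovers the operation count $O(c_{\rm max}^2 n^5m^3\epsilon^{-2})$ of \cite[Theorem 3.5]{Hirai2026}.
\begin{proof}
An index with $u_k = 0$ can be discarded after setting $x_k := 0$ and $y_k := c_k$. So assume that all $u_k > 0$.
Let $N := \lceil (2n+3m)/\epsilon \rceil$, introduce variables $z_k$ with initial value $0$, and modify the algorithm as follows.
\begin{itemize}
\item In step {\bf 1-1}, the test is $h_{\cal X}(S_k) + z_k < N c_k$, and an insertion of $S_k$ also adds $1/u_k$ to $z_k$.
\item In step {\bf 1-2}, we record $(\lambda_{\cal X}, z/N)$, which is feasible in (\ref{eqn:hitting_cu}). The shift also replaces every $z_k$ by $\max(z_k - 1,0)$.
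\end{itemize}
Let $\beta$ be the smallest objective value of a recorded pair. We output this pair and $x_k := \max(a_k - 1,0)/(N^2+N)$ $(k \in [m])$.

The new test implies $h_{\cal X}(S_k) < N$, so Lemma~\ref{lem:packing} holds with the same proof.
Since $z_k$ grows only when $z_k < N$, we have $a_k/u_k - N^2 \leq z_k \leq N + 1/u_k$.
Hence $x_k \leq u_k$, and $x$ is feasible in (\ref{eqn:packing_cu}).

For the second count, let $\psi_k(t) := (\max(u_k t - 1,0))^2/(2u_k)$.
This function is convex and differentiable on $\RR$, and vanishes for $t \leq 0$. Thus, for $t \geq 0$,
\begin{eqnarray*}
\psi_k(t + 1/u_k) - \psi_k(t) &\leq& \psi_k'(t + 1/u_k)/u_k \ =\ t,\\
\psi_k(t) - \psi_k(\max(t-1,0)) &\geq& \psi_k'(t-1) \ \geq\ u_k t - 2.
\end{eqnarray*}
The nonnegative quantity $\Phi({\cal X}) + \sum_k \psi_k(z_k)$ starts at $0$.
An insertion of $S_k$ raises it by at most $h_{\cal X}(S_k) + z_k < Nc_k$, and a shift lowers it by at least $N\beta - n - 2m$. Therefore
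\[
N^2 (N \beta - n - 2m) \leq N c^{\top} a \leq (N^3+N^2) c^{\top} x + Nm.
\]
As $c^{\top}x \leq n$, we obtain $\beta \leq c^{\top}x + (2n+3m)/N \leq c^{\top}x + \epsilon$.
The number of operations is $O(N^2 \min(n,m) \cdot mn^3)$.
This is $O(n^5m^3\epsilon^{-2})$, since $(n+m)^2 \min(n,m) \leq 4n^2m^2$.
\end{proof}

\end{document}
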